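\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\SL}{\mathfrak{sl}}
\newcommand{\GL}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\newcommand{\de}{\partial}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ad}{ad}

\title{Embeddings among the exceptional linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to conjugacy, the embeddings of one exceptional linearly compact Lie superalgebra in another. There are seven classes, among them an embedding of $E(4,4)$ in $E(5,10)$. For the five classes whose decomposition was not known we find all closed submodules of the larger algebra. In particular $E(4,4)$ is a non-split extension of two irreducible $E(1,6)$-modules, which answers a question of Cantarini, Caselli and Kac.
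\end{abstract}
\maketitle

\section{Introduction}

There are five exceptional simple infinite-dimensional linearly compact Lie superalgebras over $\C$: $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$ and $E(5,10)$ (\cite{K}, see also \cite{Sh}). Several of them act as symmetries of twisted supersymmetric theories, see \cite{RSW} and the references in \cite{CCK1}. This leads one to ask which of them contain which, and how the larger algebra decomposes under the smaller one. (For their embeddings in the infinite series see \cite[\S 10]{LS}.)

Both $E(3,6)$ and $E(1,6)$ are degree zero parts of $\Z$-gradings of $E(5,10)$ \cite{CK}. The corresponding decompositions are due to Kac and Rudakov \cite{KR1} and to Cantarini, Caselli and Kac \cite{CCK1}, respectively. The latter paper also gives an embedding of $E(1,6)$ in $E(4,4)$, verified in part by computer, and leaves open the decomposition of $E(4,4)$.

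Here we answer both questions for every pair of non-isomorphic exceptional algebras. We first show that $E(4,4)$ embeds in $E(5,10)$, as the kernel of an outer derivation (Theorem \ref{emb}). This corrects the assertion in the introduction of \cite{CCK1} that $E(4,4)$ embeds in no other exceptional algebra. The closest earlier result we know is the embedding of its finite-dimensional subalgebra $\hat{\mathfrak p}(4)$ in $E(5,10)$ \cite[Remark 4.2]{CCK2}. As a consequence we obtain inclusions
\begin{equation}\label{chain}
E(1,6)\subset E(4,4)\subset E(5,10),\qquad E(3,6)\subset E(4,4)\subset E(5,10).
\end{equation}

Next we prove that, up to conjugacy, the only embeddings are the three in \eqref{chain}, their two composites, and the two coming from the gradings of $E(5,10)$ (Theorem \ref{class}). This includes a proof that $E(3,8)$ does not embed in $E(5,10)$, as was stated in \cite{KR2} and \cite{CCK1}.

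Finally we find the five missing decompositions. The quotient of $E(4,4)$ by $E(1,6)$ or by $E(3,6)$ is irreducible, and the extension does not split (Corollary \ref{E44}). This is one case of a result on a one-parameter family of modules (Theorem \ref{irr}), from which we deduce the lattice of submodules of $E(5,10)$ for each of the three subalgebras in \eqref{chain} (Theorem \ref{lattice}). It follows that each inclusion in \eqref{chain} is maximal.

\section{The exceptional Lie superalgebras and their principal gradings}

We refer to \cite{CK} and \cite{CaK} for the descriptions recalled in this section. Homomorphisms are continuous, and subalgebras and submodules are closed. Two subalgebras are \emph{conjugate} if an automorphism maps one onto the other.

We write $W_N$ for the Lie algebra of formal vector fields in $N$ variables, $S_N$ for its divergence-free subalgebra, and $\Lie_X$ for the Lie derivative. By \emph{coordinates} we mean formal functions whose differentials form a basis at the origin $o$. They need not vanish at $o$. We put $E_x=\sum_i x_i\de_{x_i}$.

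The even part of $E(5,10)$ is $S_5$, defined by a volume form $\nu$, and the odd part consists of the closed $2$-forms. The brackets are $[X,\omega]=\Lie_X\omega$ and $i_{[\omega,\sigma]}\nu=\omega\wedge\sigma$. Changes of coordinates preserving $\nu$ are automorphisms. A vector field $D$ of constant divergence acts on $E(5,10)$ as a derivation, by
\[
D.X=[D,X],\qquad D.\omega=\Lie_D\omega-\tfrac12(\diver D)\omega .
\]
We denote its kernel by $E(5,10)^D$.

The even part of $L=E(4,4)$ is $W_4$ and the odd part consists of the $1$-forms. With $\nu_4=dx_1\wedge\dots\wedge dx_4$, the brackets are
\[
[X,\alpha]=\Lie_X\alpha-\tfrac12(\diver X)\alpha,\qquad
i_{[\alpha,\beta]}\nu_4=d\alpha\wedge\beta+\alpha\wedge d\beta .
\]
The principal grading $L=\prod_{k\ge-1}L_k$ is given by $\ad E_x$.

We treat $E(1,6)$ and $E(3,6)$ together. Let $(m,n)=(1,4)$ or $(3,2)$, and let $v\in\C^n$. Denote by $\g(v)$ the algebra $E(5,10)$ on the formal neighborhood of the point $(0,v)$ of $\C^m\times\C^n$, with coordinates $x_1,\dots,x_m,z_1,\dots,z_n$ and
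\[
\nu=dx_1\wedge\dots\wedge dx_m\wedge\nu_z,\qquad \nu_z=dz_1\wedge\dots\wedge dz_n .
\]
Let $\OO_x$ and $\OO_z$ be the formal functions of $x$ at $0$ and of $z$ at $v$. Put $D=\sum_a z_a\de_{z_a}$. Then $\g(0)=\prod_{r\ge-1}P_r$, where $P_r$ is the $r$-eigenspace of $D$, and
\[
\s:=P_0\cong E(1,6)\ \text{ if } n=4,\qquad \s\cong E(3,6)\ \text{ if } n=2 .
\]
Every $P_r$ is an irreducible $\s$-module, by \cite[Theorem 3.5]{CCK1} for $n=4$ and by \cite[\S 7]{KR1} for $n=2$. The elements of $P=\bigoplus_r P_r$ are polynomial in $z$, so they can be expanded at any $v$. Thus $P$ is the space of elements of $\g(v)$ that are polynomial in $z$, and \emph{$\s$ is a subalgebra of $\g(v)$ for every $v$.}

The even part of $\s$ is $W_m\ltimes(\OO_x\otimes\SL_n)$. Here $\SL_n$ consists of linear vector fields in $z$, and $Y\in W_m$ is identified with $Y-\frac1n(\diver Y)D$. The principal grading of $\s$ is given by $h=2E_x-\frac{2m}{n}D$. Its components are finite-dimensional, $\s_k$ has the parity of $k$, and
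\[
\s_{-2}=\langle\de_{x_i}\rangle,\qquad
\s_{-1}=\begin{cases}\langle dz_a\wedge dz_c\rangle& (n=4),\\ \langle dx_i\wedge dz_a\rangle&(n=2),\end{cases}\qquad
\s_0=\SL_m\oplus\SL_n\oplus\C h .
\]

About $\e=E(3,8)$ we need only the following facts. It has a principal grading $\e=\prod_{k\ge-3}\e_k$, with $\e_k$ of the parity of $k$, given by an element $h\in\e_0$. There is a graded surjection $\pi:\e_{\bar0}\to W_3$ with $\pi(h)=2E_x$, whose kernel is the semidirect sum of an $\SL_2\subset\e_0$ and a subalgebra of $\e_{>0}$. The algebra $\e_{-2}\oplus\e_0$ is the direct sum of this $\SL_2$ and a copy of the affine vector fields in $W_3$. Moreover $\dim\e_{-1}=6$, and $\e_{-3}=[\e_{-1},\e_{-2}]$ is the standard $\SL_2$-module, with trivial action of $\SL_3$. The same statements hold for $E(3,6)$, except that its component of degree $-3$ is zero.

In all five cases we denote by $\pi$ the projection of the even part onto $W_1$, $W_3$, $W_4$ or $S_5$.

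\begin{lemma}\label{transl}
Let $\mathfrak a$ be a linearly compact Lie algebra, $\pi$ a surjection of $\mathfrak a$ onto $W_m$ or onto $S_m$ with $m=5$, and $\varphi:\mathfrak a\to W_N$ an embedding. If $\varphi(a)$ vanishes at the origin, so does $\pi(a)$. In particular $N\ge m$.
\end{lemma}

\begin{proof}
Let $U_k$ be the preimage under $\varphi$ of the vector fields vanishing to order $k$. These subspaces are open and $\ad a$-invariant, and their intersection is zero. By linear compactness, every open subspace contains some $U_k$. So for large $k$, $\pi(U_k)$ is a proper open subspace of $\pi(\mathfrak a)$ invariant under $\ad\pi(a)$.

If $\pi(a)$ did not vanish at the origin, it would equal $\de_{x_1}$ in suitable coordinates (volume preserving in the case of $S_5$). But $\ad\de_{x_1}$ maps each homogeneous component of $W_m$ or $S_5$ onto the preceding one, so it preserves no proper open subspace.
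\end{proof}

\begin{lemma}\label{finite}
A formal function, vector field or form at $(0,v)$ which generates a finite-dimensional $\SL_n$-module is polynomial in $z$.
\end{lemma}

\begin{proof}
Its coefficients generate finite-dimensional modules of functions. A highest weight vector $f$ of such a module is killed by $z_1\de_{z_a}$ for $a>1$, so it depends only on $x$ and $z_1$. Then $z_1\de_{z_1}f=rf$ for an integer $r\ge0$, whence $f\in\OO_xz_1^r$.
\end{proof}

Put $\bb=\de_{x_1}$ if $n=4$ and $\bb=dz_1\wedge dz_2$ if $n=2$. Let $B=\OO_z\bb\subset\g(v)$.

\begin{lemma}\label{cent}
Let $\xi\in\g(v)$.
\begin{itemize}
\item[a)] If $[\s_{<0},\xi]=0$, then $\xi\in B+\langle\de_{x_i},\de_{z_a}\rangle$.
\item[b)] If $[\s_{<0},\xi]\subset P$, then $\xi\in B+P$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\xi$ is even or odd. Let $V$ be the linear span of the coefficients of the elements of $[\s_{<0},\xi]$. Bracketing with $\s_{-2}$ shows that $V$ contains the $x$-derivatives of all coefficients of $\xi$.

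If $\xi$ is a $2$-form, wedging with $\s_{-1}$ shows that $V$ contains all coefficients of $\xi$, except that of $\bb$ when $n=2$. If $\xi$ is a vector field, apply the formula
\[
\Lie_\xi(du\wedge du')=d(\xi u)\wedge du'+du\wedge d(\xi u')
\]
to the basis of $\s_{-1}$. It shows that $V$ contains the $z$-derivatives of all coefficients of $\xi$, except those of the coefficient of $\bb$ when $n=4$. Both statements follow.
\end{proof}

\section{Embedding the Lie superalgebra $E(4,4)$ into $E(5,10)$}

\begin{theorem}\label{emb}
The formulas
\[
\Phi(X)=X+(\tfrac12-x_5)(\diver X)\de_{x_5},\qquad
\Phi(\alpha)=d\bigl(\sqrt{1-2x_5}\;\alpha\bigr)
\]
define an embedding $\Phi:E(4,4)\to E(5,10)$. If $D$ is any vector field of non-zero constant divergence which does not vanish at $o$, then $E(5,10)^D$ is conjugate to the image of $\Phi$.
\end{theorem}

\begin{proof}
Define $s$ by $e^{2s}=1-2x_5$ and $s(o)=0$. Then
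\[
\nu=-e^{2s}ds\wedge\nu_4,\qquad \Phi(X)=X-\tfrac12(\diver X)\de_s,\qquad \Phi(\alpha)=d(e^s\alpha),
\]
and $i_{\Phi(X)}\nu=\frac12d(e^{2s}i_X\nu_4)$. So $\Phi(X)$ is divergence-free.

The identity $\diver[X,Y]=X(\diver Y)-Y(\diver X)$ gives $[\Phi(X),\Phi(Y)]=\Phi([X,Y])$. Next,
\[
\Lie_{\Phi(X)}(e^s\alpha)=e^s\bigl(\Lie_X\alpha-\tfrac12(\diver X)\alpha\bigr),
\]
so $[\Phi(X),\Phi(\alpha)]=\Phi([X,\alpha])$. Finally,
\begin{align*}
\Phi(\alpha)\wedge\Phi(\beta)
&=e^{2s}\bigl(ds\wedge(d\alpha\wedge\beta+\alpha\wedge d\beta)+d\alpha\wedge d\beta\bigr)\\
&=\tfrac12\,d\bigl(e^{2s}(d\alpha\wedge\beta+\alpha\wedge d\beta)\bigr)=i_{\Phi([\alpha,\beta])}\nu .
\end{align*}
Thus $\Phi$ is a homomorphism. It is injective because $i_{\de_s}\Phi(\alpha)=e^s\alpha$.

The field $\de_s$ has divergence $2$ and kills the image of $\Phi$. Conversely, a vector field commuting with $\de_s$ has the form $X+f(x)\de_s$, and it is divergence-free only if $f=-\frac12\diver X$. A closed $2$-form with $\Lie_{\de_s}\omega=\omega$ equals $d(i_{\de_s}\omega)$, and $i_{\de_s}\omega=e^s\alpha$ for a $1$-form $\alpha$ in $x_1,\dots,x_4$. So the image of $\Phi$ is $E(5,10)^{\de_s}$.

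Given $D$, rescale it so that $\diver D=2$, and choose coordinates vanishing at $o$ with $D=\de_s$. Then $\nu=u(x)e^{2s}ds\wedge\nu_4$, and after a change of $x_1$ we have $u=-1$. This proves the last statement.
\end{proof}

\begin{corollary}\label{sinL}
For $v\ne0$ we have $\s\subset\g(v)^D\cong E(4,4)$. Hence $E(1,6)$ and $E(3,6)$ embed in $E(4,4)$.
\end{corollary}

For example, take $z_2=e^s$ and $z_1=-x_4e^s$. The resulting copy of $E(3,6)$ in $E(4,4)$ is
\[
W_3+\langle1,x_4,x_4^2\rangle\,\C[[x_1,x_2,x_3]]\,\de_{x_4}+\langle1,x_4\rangle\,\Omega^1(3),
\]
where $\Omega^1(3)$ is the space of $1$-forms in $x_1,x_2,x_3$.

\section{Classification of the embeddings}

\begin{theorem}\label{class}
In the following table, each entry is the number of conjugacy classes of subalgebras of the column algebra that are isomorphic to the row algebra.
\[
\begin{array}{c|ccccc}
 &E(1,6)&E(3,6)&E(3,8)&E(4,4)&E(5,10)\\ \hline
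E(1,6)&-&0&0&1&2\\
E(3,6)&0&-&0&1&2\\
E(3,8)&0&0&-&0&0\\
E(4,4)&0&0&0&-&1\\
E(5,10)&0&0&0&0&-
\end{array}
\]
The classes are represented by $\s\subset\g(0)$ and by the inclusions in $\s\subset\g(v)^D\subset\g(v)$, for a fixed $v\ne0$.
\end{theorem}

The proof consists in putting embeddings into $E(5,10)$ in normal form.

\begin{lemma}\label{surface}
\leavevmode
\begin{itemize}
\item[a)] $W_2$ contains no copy of $\SL_4$, and $S_2$ contains no copy of $\SL_3$.
\item[b)] Let $\SL_2\subset S_2$, and let the functions $c_1,c_2$ span a standard $\SL_2$-module. Then $dc_1\wedge dc_2$ is a non-zero constant multiple of the area form. Hence, if $Z\in W_2$ satisfies $Zc_a=\kappa c_a$ for $a=1,2$, then $\diver Z=2\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The stabilizer of the origin has codimension at most $2$. Proper subalgebras of $\SL_4$ have codimension at least $3$. Those of $\SL_3$ have codimension at least $2$, with equality only for a parabolic $\mathfrak p$. Such a $\mathfrak p$ acts on $\SL_3/\mathfrak p$ with non-zero trace, which is impossible in $S_2$. So the origin is fixed. The linear parts form a $2$-dimensional representation, which must be trivial. Then the algebra lies in a pronilpotent one, a contradiction.

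b) Choose $X_\pm\in\SL_2$ with $X_+c_1=X_-c_2=0$, $X_+c_2=c_1$ and $X_-c_1=c_2$. Then $(dc_1\wedge dc_2)(X_+,X_-)=-c_1c_2\ne0$. So $dc_1\wedge dc_2\neq0$, and $X_\pm$ are independent over the field of fractions. The ratio of $dc_1\wedge dc_2$ to the area form is killed by $X_\pm$, hence is constant.
\end{proof}

\begin{lemma}\label{affine}
Let $\varphi$ be an embedding in $E(5,10)$ of $E(3,6)$ or $E(3,8)$ (with $m=3$), or of $E(4,4)$ (with $m=4$). Let $e=h/2$ if $m=3$ and $e=E_x$ if $m=4$. There are coordinates $x_1,\dots,x_m,z_1,\dots,z_{5-m}$, in which $\nu$ is standard and $x(o)=0$, such that:
\begin{itemize}
\item[a)] $\varphi$ is the identity on $\langle\de_{x_i}\rangle\oplus\SL_m$;
\item[b)] $\varphi(e)=E_x+Z$, where $Z$ is a vector field in $z$ of divergence $-m$;
\item[c)] if $m=3$, then $\varphi(\SL_2)$ consists of divergence-free fields in $z$ commuting with $Z$.
\end{itemize}
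\end{lemma}

\begin{proof}
By Lemma \ref{transl} the commuting fields $\varphi(\de_{x_i})$ are independent at $o$, so they equal $\de_{x_i}$ in suitable coordinates. The density of $\nu$ then depends only on $z$, and we make it $1$ by a change of $z_1$.

For $X\in\SL_m$ the field $\varphi(X)-X$ commutes with the $\de_{x_i}$. So it equals $\sum_if^i_X(z)\de_{x_i}+Z_X$, with $Z_X$ a divergence-free field in $z$. The homomorphism $X\mapsto Z_X$ is zero by Lemma \ref{surface}a). Hence $X\mapsto(f_X^i)$ is a $1$-cocycle with values in a product of copies of $\C^m$. By Whitehead's lemma we can make it zero, replacing $x_i$ by $x_i+a_i(z)$.

If now $x(o)\ne0$, there are $X\in\SL_m$ and $0\ne u\in\langle\de_{x_i}\rangle$ such that $\varphi(X-u)$ vanishes at $o$. This contradicts Lemma \ref{transl}. Finally, a field commuting with $\SL_m$ and the $\de_{x_i}$ is a field in $z$ alone, which gives b) and c).
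\end{proof}

\begin{proposition}\label{no38}
$E(3,8)$ does not embed in $E(5,10)$.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma \ref{affine}. The space $\varphi(\e_{-3})$ commutes with $\SL_3$ and the $\de_{x_i}$, so it is spanned by two forms $c_a(z)\,dz_1\wedge dz_2$. The $c_a$ span a standard $\SL_2$-module. Since $e$ acts on $\e_{-3}$ by $-\frac32$ and $\diver Z=-3$, we get $Zc_a=\frac32c_a$. Lemma \ref{surface}b) then gives $\diver Z=3$, a contradiction.
\end{proof}

\begin{proposition}\label{uniq44}
The image of any embedding $\varphi$ of $L=E(4,4)$ in $E(5,10)$ is conjugate to the image of $\Phi$.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma \ref{affine}. After adding a constant to $z$ we have $Z=-4D$, where $D=z\de_z$. Equivariance under $\SL_4$ and the $\de_{x_i}$ forces $\varphi(dx_i)=g(z)\,dz\wedge dx_i$ with $g\ne0$. The relation $[e,dx_i]=-dx_i$ becomes $zg'=-\frac12g$. Therefore $z(o)\ne0$, and the derivation $D$ kills $\varphi(L_{-1})$ and $\varphi(\SL_4)$.

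An element commuting with $\varphi(L_{-1})$ has the form $\sum f_i(z)\de_{x_i}$ if it is even, and $\sum f_i(z)\,dz\wedge dx_i$ if it is odd. Let $k\ge0$, and suppose that $D$ kills $\varphi(L_{k-1})$. Then $\xi\mapsto D.\varphi(\xi)$ is an $\SL_4$-map from $L_k$ to this centralizer. The even part $S^{k+1}\C^4\otimes(\C^4)^*$ of $L_k$ does not contain $(\C^4)^*$, and the odd part $S^{k+1}\C^4\otimes\C^4$ does not contain $\C^4$. So the map is zero, and by induction $\varphi(L)\subset E(5,10)^D$.

Now apply Theorem \ref{emb} with $z=z(o)e^{2s}$. It identifies $E(5,10)^D$ with $E(4,4)$, and $\varphi(e)=E_x-2\de_s$ with the grading element. Comparing dimensions in each degree, we get $\varphi(L)=E(5,10)^D$.
\end{proof}

\begin{proposition}\label{uniqs}
For every embedding $\varphi:\s\to E(5,10)$ there are coordinates in which $E(5,10)=\g(v)$ for some $v$, and $\varphi(\s)=\s$.
\end{proposition}

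\begin{proof}
We first find coordinates in which
\begin{equation}\label{nonpos}
\varphi(\s_k)=\s_k\ \text{ for } k\le0,\qquad \varphi(\SL_n)=\SL_n,\qquad \varphi(h)=h .
\end{equation}

\emph{The case $n=2$.} Start from Lemma \ref{affine}. By equivariance, $\varphi(dx_i\wedge dz_a)=dx_i\wedge\phi_a$ for $1$-forms $\phi_a$ in $z$. These are closed, so $\phi_a=dc_a$. By complete reducibility we can choose the constants of integration so that $c_1,c_2$ span a standard $\SL_2$-module.

The action of $e$ gives $\Lie_Z\phi_a=-\frac32\phi_a$. As $Z$ commutes with $\SL_2$, it follows that $Zc_a=-\frac32c_a$. By Lemma \ref{surface}b), after a common rescaling we can take $c_1,c_2$ as the coordinates $z_1,z_2$. Then \eqref{nonpos} holds.

\emph{The case $n=4$.} Write $x=x_1$. By Lemma \ref{transl} we may assume that $\varphi(\de_x)=\de_x$ and $\nu=dx\wedge\nu_z$. For $\sigma\in\s_{-1}$ we have $[\sigma,\sigma]=q(\sigma)\de_x$, with $q$ a non-degenerate quadratic form. Hence $\varphi(\sigma)\wedge\varphi(\sigma)=q(\sigma)\nu_z$. If $q(\sigma)\ne0$, then $\varphi(\sigma)$ has rank $4$ and its kernel is spanned by $\de_x$. So the closed forms in $\varphi(\s_{-1})$ are forms in $z$ alone.

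Thus $\varphi$ extends to an orthogonal transformation of $\OO_z\otimes\bigwedge^2\C^4$. This is the product of a constant transformation and one congruent to $1$ modulo the maximal ideal. Since $\mathfrak{so}_6=\SL_4$, the latter is induced by an element of $SL_4(\OO_z)$. Therefore $\varphi(\s_{-1})=\bigwedge^2\Theta$, where $\Theta$ is the $\C$-span of a coframe $\theta_1,\dots,\theta_4$ with product $\nu_z$.

For $\theta,\theta'\in\Theta$, closedness gives $d\theta\wedge\theta'=\theta\wedge d\theta'$. Multiplying by $\theta$ we get $\theta\wedge d\theta\wedge\theta'=0$ for all $\theta'$, so $\theta\wedge d\theta=0$. Polarization gives $d\theta\wedge\theta'=-\theta\wedge d\theta'$. Hence $d\theta\wedge\theta'=0$ for all $\theta'$, that is, $d\theta=0$. Choosing $z_a$ with $dz_a=\theta_a$, we obtain $\varphi(\s_k)=\s_k$ for $k<0$.

Now $\s_0$ is the full algebra of degree zero derivations of $\s_{<0}$. By Lemma \ref{cent}a), for $X\in\s_0$ we have
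\[
\varphi(X)=X'+u_X+f_X(z)\de_x,\qquad u_X\in\langle\de_{z_a}\rangle,
\]
where $X\mapsto X'$ is an automorphism of $\s_0$ fixing $h$. Adding constants to the $z_a$ we make $u_h=0$. Then every $u_X$ is zero, because $h$ is central in $\s_0$. Put $v=z(o)$.

The map $X'\mapsto f_X$ is a $1$-cocycle of $\SL_4$, and we claim that $H^1(\SL_4,\OO_z)=0$. For $v=0$ this is Whitehead's lemma. For $v\ne0$ the module $\OO_z$ is coinduced from the trivial module of the stabilizer $\SL_3\ltimes\C^3$. This stabilizer is perfect, so the claim follows from Shapiro's lemma.

Replacing $x$ by $x+g(z)$ with $g(v)=0$, we may thus assume that $f_X=0$ for $X\in\SL_4$. Then $f_h$ is $\SL_4$-invariant, hence a constant $c$. For a suitable $X\in\SL_4$ the field $\varphi(h+X-c\de_x)$ vanishes at $o$. So $c=0$ by Lemma \ref{transl}, and \eqref{nonpos} holds.

\emph{The positive part.} Let $k\ge1$ and $\xi\in\s_k$, and suppose that $\varphi(\s_j)=\s_j$ for $j<k$. By Lemma \ref{finite}, $\varphi(\xi)\in P$. The element $D.\varphi(\xi)\in P$ commutes with $\s_{<0}$, has $h$-eigenvalue $k$, and has the parity of $k$. The eigenvalues of $h$ on $B\cap P$ and on the $\de_{x_i}$ are negative. The $\de_{z_a}$ are even, with eigenvalue $\frac12$ or $3$. So $D.\varphi(\xi)=0$ by Lemma \ref{cent}a). Hence $\varphi(\s_k)\subset\s_k$, and equality holds by dimension.
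\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Subalgebras of $E(5,10)$.} The group $SL_n$ preserves $\s$ and $D$, and it is transitive on the non-zero $v$. The values of $\s_{\bar0}$ at $o$ span a space of dimension $m$ if $v=0$, and of dimension $5$ if $v\ne0$. By Lemma \ref{transl} this dimension is invariant under automorphisms. Together with Propositions \ref{no38}, \ref{uniq44} and \ref{uniqs}, this gives the last column. The row of $E(3,8)$ follows, since the other algebras embed in $E(5,10)$.

\emph{Subalgebras of $E(4,4)$.} By Lemma \ref{transl}, $E(5,10)$ does not embed in $E(4,4)$. Write $E(4,4)=E(5,10)^{D'}$ as in Theorem \ref{emb}, and consider a subalgebra isomorphic to $\s$. By Proposition \ref{uniqs} we may assume that it is $\s\subset\g(v)$.

The field $D'$ commutes with the $\de_{x_i}$ and with $\SL_n$. By Lemma \ref{finite} it is a linear combination of $D$ and the $\de_{x_i}$. It also commutes with $h$, so it is a multiple of $D$. Thus $v\ne0$, and our pair of algebras is $\s\subset\g(v)^D$. Up to isomorphism this pair does not depend on $v\ne0$.

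\emph{The remaining entries.} Both $E(4,4)$ and $E(5,10)$ contain $E(1,6)$ and $E(3,6)$. So it suffices to exclude the following embeddings $\varphi$.

(i) $E(1,6)\to E(3,6)$ or $E(3,8)$. Every non-zero ideal of $W_1\ltimes(\OO_x\otimes\SL_4)$ contains $\SL_4$, while $\ker\pi$ contains no copy of $\SL_4$. So $\pi\varphi$ embeds $E(1,6)_{\bar0}$ in $W_3$. By Lemma \ref{transl}, $\pi\varphi(\de_x)$ does not vanish at the origin. Its centralizer is then an extension of $W_2$ by an abelian ideal. This centralizer contains $\pi\varphi(\SL_4)$, contradicting Lemma \ref{surface}a).

(ii) $E(3,6)\to E(1,6)$. The simple algebra $W_3$ does not embed in $W_1$, by Lemma \ref{transl}. So $\varphi(W_3)\subset\OO_x\otimes\SL_4$. This is impossible, because $W_3$ has no non-zero finite-dimensional quotient.

(iii) $\s=E(3,6)\to\e=E(3,8)$. Since $\ker\pi$ contains no copy of $\SL_3$, the map $\pi\varphi$ is injective on $W_3$. By Lemma \ref{transl} the fields $\pi\varphi(\de_{x_i})$ form a commuting frame. Their centralizer in $W_3$ is their span, so $\pi\varphi(\SL_2)=0$. In coordinates adapted to this frame and vanishing at the origin, $\pi\varphi(h)$ is twice the Euler field plus a constant field. The constant field is zero by Lemma \ref{transl}.

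Thus $\varphi(h)$ and $\varphi(\SL_2)$ lie in $\e_{\ge0}$. Modulo the pronilpotent algebra $\e_{>0}$, the map $\varphi$ sends $\SL_2$ onto $\SL_2$, and it sends $h$ to $h+A$ with $A\in\SL_2$. As $A$ commutes with $\SL_2$, we have $A=0$. Consequently, for $0\ne\xi\in\s_k$, the lowest component of $\varphi(\xi)$ has degree $k$. Taking lowest components gives a graded embedding, which is onto in degrees $-1$ and $-2$ by dimension. Then $\e_{-3}=[\e_{-1},\e_{-2}]=0$, a contradiction.
\end{proof}

\section{Decompositions of $E(4,4)$ and $E(5,10)$}

Fix $v=(0,\dots,0,1)$, and write $\g=\g(v)$ and $L=\g^D$. For $\lambda\in\C$ put
\[
M_\lambda=\ker(D-\lambda)\subset\g,\qquad Q_\lambda=M_\lambda/P_\lambda,
\]
where $P_\lambda=0$ unless $\lambda$ is an integer $\ge-1$. Then $M_\lambda$ is an $L$-module, $M_0=L\cong E(4,4)$, and $P_0=\s$.

In the coordinates $x_i$, $y_a=z_a/z_n$ (for $a<n$) and $s=\log z_n$ we have $D=\de_s$. We say that a form has \emph{weight} $\mu$ if $\Lie_D$ acts on it by $\mu$. The functions of $z$ of weight $\mu$ form the space $\OO_z^\mu=z_n^\mu\C[[y]]$.

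A closed form of degree at least $2$ and weight $\mu$ is the differential of a form of weight $\mu$. For $\mu\ne0$ this follows from Cartan's formula, and for $\mu=0$ from the Poincar\'e lemma in the variables $x,y$. So, identifying $X$ with $i_X\nu$, we have
\begin{equation}\label{potentials}
\begin{split}
(M_\lambda)_{\bar1}&=d\{\text{$1$-forms of weight }\lambda+n/2\},\\
(M_\lambda)_{\bar0}&=d\{\text{$3$-forms of weight }\lambda+n\}.
\end{split}
\end{equation}
The operator $\de_s-\mu$ is surjective on $\C[[s]]$, and the exponentials span a dense subspace of $\C[[s]]$. Applying this to the coefficients of $1$-forms and $3$-forms, we see that $D-\lambda$ is surjective on $\g$ and that $\sum_\lambda M_\lambda$ is dense in $\g$.

The derivation $2E_x$ defines a grading $\g=\prod_{j\ge j_0}\g_j$, which is preserved by $D$ and extends the principal grading of $\s$. Its lowest component is $\g_{j_0}=B$, where $j_0=-2$ for $n=4$ and $j_0=-3$ for $n=2$. We have
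\begin{equation}\label{hD}
\ad h=j-\tfrac{2m}{n}D\quad\text{on }\g_j .
\end{equation}
In particular, all $\s$-submodules of $M_\lambda$ are graded. Moreover
\[
B_\lambda:=B\cap M_\lambda=\OO_z^\kappa\,\bb,\qquad \kappa=\lambda\ \text{ for } n=4,\qquad \kappa=\lambda-1\ \text{ for } n=2 .
\]

Part a) of the next lemma is classical.

\begin{lemma}\label{scalar}
\leavevmode
\begin{itemize}
\item[a)] The $\SL_n$-module $\OO_z^\kappa$ is irreducible unless $\kappa\in\Z_{\ge0}$. In that case its only proper non-zero submodule consists of the polynomials of degree $\kappa$.
\item[b)] Every proper $\GL_n$-submodule $U$ of $\OO_z$ is killed by a non-zero polynomial in $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $\GL_n$ is spanned by $\de_s$, $\de_{y_a}$, $y_a\de_{y_c}$ and $y_a(\de_s-E_y)$. In both parts, therefore, submodules are graded by the degree in $y$.

a) The homogeneous components are irreducible under the $y_a\de_{y_c}$. The $\de_{y_a}$ map degree $k+1$ non-trivially to degree $k$. The $y_a(\kappa-E_y)$ map degree $k$ non-trivially to degree $k+1$, unless $k=\kappa$.

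b) The component $U_0$ is a closed $\de_s$-invariant subspace of $\C[[s]]$. If $U_0=\C[[s]]$, then $U=\OO_z$, because every $\de_s-k$ is surjective. Otherwise the annihilator of $U_0$ in the dual space $\C[\de_s]$ is a non-zero ideal, so $p(D)U_0=0$ for some $p\ne0$. Then $p(D)U$ is graded, is invariant under the $\de_{y_a}$, and vanishes in degree $0$. Hence it is zero.
\end{proof}

\begin{proposition}\label{gen}
The $\s$-module $M_\lambda$ is generated by $B_\lambda$.
\end{proposition}

\begin{proof}
Let $N$ be the submodule generated by $B_\lambda$, and let $\mu=\lambda+n/2$. We first show that $d(g\beta)\in N$ for all $g\in\OO_x$ and all $1$-forms $\beta$ in $z$ of weight $\mu$. For $f\in\OO_z^\kappa$ we have
\begin{align*}
[f\de_x,\,d(gz_4\,dz_c)]&=d(g'fz_4\,dz_c) &&(n=4),\\
[gX,\,f\nu_z]&=d(gf\,i_X\nu_z),\quad X\in\SL_2 &&(n=2).
\end{align*}
Here $d(gz_4\,dz_c)$ and $gX$ belong to $\s$. Since $z_n$ is invertible, the forms $fz_4\,dz_c$, respectively $f\,i_X\nu_z$, span all the $\beta$. The claim follows.

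Next, for $X=z_n\de_{z_1}$ and $g_1,g_2\in\OO_x$,
\[
[g_1X,\,d(g_2\beta)]=-d\bigl(\beta(X)\,g_1\,dg_2\bigr)+d\bigl(g_1g_2\,i_Xd\beta\bigr).
\]
The last term lies in $N$, and $\beta(X)$ is an arbitrary element of $\OO_z^\mu$. As $N$ is closed, it contains $d\gamma$ for every $1$-form $\gamma$ of weight $\mu$. By \eqref{potentials}, $N$ contains the odd part of $M_\lambda$.

For $\omega\in\s_{\bar1}$, the bracket $[d\gamma,\omega]$ corresponds to the $4$-form $d(\gamma\wedge\omega)$. Every $3$-form of weight $\lambda+n$ is a sum of forms $\gamma\wedge\omega$. For $n=4$ it suffices to take $\omega\in\s_{-1}$. For $n=2$ we take $\omega\in\s_{-1}$ and $\omega=d(z_2x_1dx_2)$, the latter to obtain the multiples of $dx_1\wedge dx_2\wedge dx_3$. By \eqref{potentials}, $N=M_\lambda$.
\end{proof}

Given an irreducible highest weight $\s_0$-module, let $\s_{>0}$ act on it by zero and induce it to $\s$. We denote the irreducible quotient by $I(\,\cdot\,)$, labelled as in \cite{CCK1} and \cite{KR1}, but we allow weights that are not dominant integral. For $n=4$ the label $(a_1,a_2,a_3;d)$ lists the eigenvalues, on the highest weight vector, of the $z_a\de_{z_a}-z_{a+1}\de_{z_{a+1}}$ and of $h$. For $n=2$ the label $(p,q;a;y)$ lists the highest weights of $\SL_3$ and $\SL_2$ and the eigenvalue of $h/3$. A star denotes the continuous dual.

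\begin{theorem}\label{irr}
For every $\lambda\in\C$, the only $\s$-submodules of $M_\lambda$ are $0$, $P_\lambda$ and $M_\lambda$. In particular $Q_\lambda$ is irreducible. For $E(1,6)$ we have
\[
Q_\lambda^*\cong\begin{cases}I(0,\lambda+1,-\lambda-2;\frac\lambda2+2)&\text{if }\lambda\in\Z_{\ge0},\\ I(0,0,\lambda;\frac\lambda2+2)&\text{otherwise,}\end{cases}
\]
and for $E(3,6)$ we have
\[
Q_\lambda^*\cong\begin{cases}I(0,0;-\lambda-1;\lambda+1)&\text{if }\lambda\in\Z_{\ge1},\\ I(0,0;\lambda-1;\lambda+1)&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
A non-zero $P_\lambda$ is irreducible, so it suffices to consider a submodule $N\not\subset P_\lambda$. Choose a homogeneous $\xi\in N\setminus P_\lambda$ of minimal degree. Then $[\s_{<0},\xi]\subset P$, so $\xi\in B+P$ by Lemma \ref{cent}b). Since $\xi$ is homogeneous and not in $P$, it is a non-polynomial element of $B_\lambda$. Lemma \ref{scalar}a) gives $B_\lambda\subset N$, and Proposition \ref{gen} gives $N=M_\lambda$.

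The dual of the lowest component $B_\lambda/(B_\lambda\cap P)$ of $Q_\lambda$ is an irreducible $\s_0$-submodule of $Q_\lambda^*$, killed by $\s_{>0}$. The lowest weight vector of $B_\lambda/(B_\lambda\cap P)$ is $z_{n-1}^{\kappa+1}z_n^{-1}\bb$ if $\kappa\in\Z_{\ge0}$, and $z_n^\kappa\bb$ otherwise. Its $h$-eigenvalue is given by \eqref{hD}. Changing the signs of these weights gives the labels.
\end{proof}

For $\lambda=0$ the irreducibility of $P_\lambda$ is just the simplicity of $\s$. By Theorem \ref{class}, this case covers every embedding of $\s$ in $E(4,4)$, including that of \cite[Section 4]{CCK1}.

\begin{corollary}\label{E44}
Let $S\subset E(4,4)$ be a subalgebra isomorphic to $E(1,6)$ or $E(3,6)$. The only $S$-submodules of $E(4,4)$ are $0$, $S$ and $E(4,4)$. In particular $S$ is a maximal subalgebra, and it has no invariant closed complement. Moreover
\[
\bigl(E(4,4)/E(1,6)\bigr)^*\cong I(0,1,-2;2),\qquad
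\bigl(E(4,4)/E(3,6)\bigr)^*\cong I(0,0;-1;1).
\]
\end{corollary}

It remains to describe $\g$ itself. For $k\ge0$ put
\[
M_\lambda^k=\ker(D-\lambda)^k,\qquad P_\lambda^k=\{\xi\in\g\mid(D-\lambda)^k\xi\in P_\lambda\}.
\]
Since $D-\lambda$ is surjective, the successive quotients of the chain
\begin{equation}\label{tower}
0=M_\lambda^0\subseteq P_\lambda^0\subset M_\lambda^1\subseteq P_\lambda^1\subset M_\lambda^2\subseteq\cdots
\end{equation}
are alternately $P_\lambda$ and $Q_\lambda$.

\begin{theorem}\label{lattice}
\leavevmode
\begin{itemize}
\item[a)] The proper $\s$-submodules of $\g$ are the finite direct sums $\bigoplus_\lambda N_\lambda$, where each $N_\lambda$ is a member of the chain \eqref{tower}.
\item[b)] The proper $L$-submodules of $\g$ are the spaces $\ker p(D)$, for non-zero polynomials $p$. In particular the $M_\lambda$ are irreducible $L$-modules.
\end{itemize}
\end{theorem}

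\begin{proof}
a) Let $N$ be a proper $\s$-submodule. \emph{We first show that $p(D)N=0$ for some $p\ne0$.} Let $N_j\subset\g_j$ be the projection of $N\cap\g_{\ge j}$. Then $\prod_jN_j$ is a submodule. It is proper, because $N$ is closed and proper. By Proposition \ref{gen} and the density of $\sum M_\lambda$, we have $N_{j_0}\ne B$. By \eqref{hD}, $N_{j_0}$ is invariant under $\SL_n$ and $D$. So Lemma \ref{scalar}b) gives $p_1\ne0$ with $p_1(D)N\subset\g_{>j_0}$.

Suppose that a submodule $N'$ lies in $\g_{\ge j}$, with $j>j_0$. The degree $j$ components of its elements commute with $\s_{<0}$. By Lemma \ref{cent}a) they are constant vector fields. So they are killed by $D(D+1)$, and they are zero if $j>0$. Thus $D(D+1)N'\subset\g_{\ge j+1}$, and $N'=0$ if $j>0$. Since $j_0\ge-3$, we conclude that $D^3(D+1)^3p_1(D)N=0$.

\emph{Next we reduce to a single $\lambda$.} The $Q_\lambda$ and the non-zero $P_\lambda$ are pairwise non-isomorphic. Indeed, the $h$-eigenspaces of the $P_\lambda$ are finite-dimensional, while the lowest one of $Q_\lambda$ is not. Within each family the lowest eigenvalue of $h$ determines $\lambda$.

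So $\ker p(D)$ is a finite direct sum of modules $M_\lambda^k$ of finite length, no two of which have a common composition factor. Hence $N$ is the direct sum of its intersections with them, and we may assume that $0\ne N\subset M_\lambda^k$.

Put $T=D-\lambda$. On $M_\lambda^k$ modulo any $\g_{>j}$, formula \eqref{hD} shows that $\ad h$ satisfies a polynomial equation and has nilpotent part $-\frac{2m}nT$. Since $N$ is closed, it is graded and $T$-invariant. In particular $N\cap M_\lambda\ne0$, and by Theorem \ref{irr} there are two cases.

If $M_\lambda\subset N$, then $N=T^{-1}(TN)$ and $TN\subset M_\lambda^{k-1}$. By induction on $k$, $N$ is a member of \eqref{tower}.

If $N\cap M_\lambda=P_\lambda$, then $T^i$ embeds $(N\cap M_\lambda^{i+1})/(N\cap M_\lambda^i)$ in $P_\lambda$ for each $i$. So the homogeneous components of $N$ are finite-dimensional, and they lie in $P$ by Lemma \ref{finite}. As $D$ is diagonalizable on $P$, we get $N=P_\lambda$.

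b) The $M_\lambda^k$ are $L$-submodules. By a), it suffices to show that $P_r^k$ is not $L$-invariant when $r$ is an integer $\ge-1$. Applying $(D-r)^k$, we may assume that $k=0$. Now $z_1^{r+1}\de_{z_n}\in P_r$ and $z_1z_n^{-1}\de_{x_1}\in L$, and their bracket $-z_1^{r+2}z_n^{-2}\de_{x_1}$ is not in $P$.
\end{proof}

\begin{corollary}
$E(4,4)$ is a maximal subalgebra of $E(5,10)$.
\end{corollary}

\begin{proof}
Use the coordinates in the proof of Theorem \ref{emb}. By Theorem \ref{lattice}b), a proper subalgebra containing $E(4,4)$ equals $\ker p(\de_s)$, with $p\neq0$ and $p(0)=0$. Since
\[
[f(s)\de_{x_1},\,g(s)x_1\de_{x_2}]=f(s)g(s)\de_{x_2},
\]
the kernel of $p(\de_s)$ in $\C[[s]]$ is a finite-dimensional subalgebra. So it equals $\C$, and $p$ has degree one.
\end{proof}

\end{document}
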